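\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\bS}{\mathbf S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cob}{Cob}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title[Indecomposable TQFT's with Prescribed Frobenius Algebra]
{Indecomposable TQFT's with\\ Prescribed Frobenius Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

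\begin{abstract}
We determine which commutative Frobenius algebras are assigned to the sphere
by some axiomatic $d$-dimensional TQFT over an algebraically closed field of
characteristic $p>0$. For $d=2$ and for every $d\geq 4$, all of them are. For
$d=3$ the only condition is that the parameters of the one-dimensional
summands be algebraic over $\FF_p$. In characteristic zero we realize every
nonsemisimple indecomposable algebra, for every $d\geq2$, by a TQFT with values
in super vector spaces.
\end{abstract}

\maketitle

\section{Introduction}

Sawin \cite{Saw95}, extending work of Durhuus and Jonsson \cite{DJ94}, proves
that a $d$-dimensional topological quantum field theory $\cZ$ splits as a
direct sum in the same ways as its commutative Frobenius algebra
$\cZ(S^{d-1})$. Over an algebraically closed field this leaves two kinds of
indecomposable theory. In a \emph{simple} theory the algebra is the ground
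field, and its Frobenius structure is given by the number
$\lambda=\cZ(S^d)^{-1}$. In a \emph{nilpotent} theory it is a local algebra of
dimension at least two. When $d=2$ every algebra of either kind occurs.

Above two dimensions the decomposition theorem supplies only a list of
candidates, and few of them have been matched with theories. Unitary and
once-extended theories have semisimple sphere algebras \cite{Reu23}. Reutter
and Schommer-Pries \cite{RSP22}, who allow super vector spaces, observe that
the known theories in dimension greater than two are all semisimple, and Novey
\cite{Nov26} reports that this remains so for complex theories in dimension at
least four. The closest sources of nonsemisimple algebras that we know of are
Rozansky--Witten theory \cite{RW97} in dimension three, and finite gauge theory
with coefficients in Morava $K$-theory, which rests on the ambidexterity
theorem of Hopkins and Lurie \cite{HL13}. Both lead to cohomology rings of a
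special kind.

Here we settle the matter in positive characteristic. Every nilpotent candidate
occurs in every dimension, with every Frobenius form. Every simple candidate
occurs in every dimension but three, where $\lambda$ occurs exactly when it is
algebraic over the prime field. The decomposition theorem thus becomes a
necessary and sufficient description of the algebras $\cZ(S^{d-1})$
(Theorem~\ref{th:main}). In characteristic zero we realize every nilpotent
candidate in every dimension, at the price of allowing the spaces assigned to
other manifolds to have an odd part (Theorem~\ref{th:super}). All our theories
are finite-dimensional and are defined on all cobordisms.

The nilpotent theories come from a product of two factors, neither of which is
a TQFT. One is made from the algebra and the other from the homology of the
manifold. Whenever the gluing law fails for one factor, both sides of the
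gluing law for the product are zero. To make this work for an arbitrary algebra
we sum over double covers, following Dijkgraaf--Witten and Freed--Quinn
\cite{DW90,FQ93}. The model we have in mind is the Rozansky--Witten theory of a
complex torus divided by $\pm1$.

Section 2 fixes notation and describes the sum over covers. Section 3
constructs nilpotent theories in characteristic $p$, by explicit formulas when
$p$ is odd and with the help of a theorem of Coulembier, Etingof and Ostrik
when $p=2$. Section 4 treats simple theories, including the obstruction in
dimension three, and completes the proof of the main theorem. Section 5 deals
with characteristic zero, and Section 6 collects some consequences and
limitations.

\section{Gluing Rules and Double Covers}

Throughout, $\FF$ is an algebraically closed field, $d\geq2$, and $S=S^{d-1}$.
Manifolds are smooth, compact and oriented. A TQFT is a symmetric monoidal
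functor from the cobordism category $\cob(d)$ to finite-dimensional vector
spaces over $\FF$ \cite{Ati88}. A \emph{super} TQFT takes values instead in
finite-dimensional super vector spaces and even maps.

A Frobenius algebra $(A,\mu)$ is a nonzero finite-dimensional commutative
algebra with a functional $\mu$ for which the pairing $\mu(ab)$ is
nondegenerate. A theory is \emph{based on} $(A,\mu)$ if $\cZ(S)\cong(A,\mu)$.
We will use the following results of \cite{Saw95}.
\begin{itemize}
\item A theory is based on $A_1\oplus A_2$ if and only if it is a direct sum of
theories based on $A_1$ and $A_2$.
\item An indecomposable Frobenius algebra is either $\bS_\lambda$, the field
$\FF$ with $\mu(1)=\lambda^{-1}$, or a local algebra of dimension $n\geq2$. We
call the latter \emph{nilpotent}.
\item Every Frobenius algebra has a two-dimensional TQFT based on it. This goes
back to Dijkgraaf \cite{Dij89}.
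\end{itemize}

If $a_i$ and $a^i$ are dual bases of $A$, the \emph{handle element} is
$h=\sum a_ia^i$. It satisfies $\mu(ha)=\tr(a)$, the trace of multiplication by
$a$. In $\bS_\lambda$ we have $h=\lambda$. If $A$ is nilpotent, let
$f:A\to\FF$ be its unique homomorphism, and define $s\in A$ by $\mu(sa)=f(a)$.
Then $s$ annihilates the nonzero ideal $\ker f$, so it is not a unit, and
\begin{equation}\label{eq:socle}
as=f(a)s,\qquad f(s)=0,\qquad s^2=0,\qquad h=ns.
\end{equation}

By a \emph{gluing} along $\Sigma$ we mean the passage from a $d$-manifold $M$,
whose boundary contains two disjoint copies of the closed $(d-1)$-manifold
$\Sigma$, to the manifold $M'$ in which they are identified. None of these
manifolds need be connected. For any local coefficients on $M'$ there is a
Mayer--Vietoris sequence
\begin{equation}\label{eq:MV}
\cdots\to H^i(M')\to H^i(M)\to H^i(\Sigma)\to H^{i+1}(M')\to\cdots,
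\end{equation}
in which the map to $H^i(\Sigma)$ is the difference of the two restrictions.
There is a similar sequence in homology.

\begin{definition}
A \emph{gluing rule} assigns to each closed $(d-1)$-manifold $\Sigma$ a
finite-dimensional space $V(\Sigma)$ with a nondegenerate symmetric bilinear
form, and to each $d$-manifold $M$ a vector $v(M)\in V(\partial M)$. These
assignments are independent of orientation, are natural under diffeomorphisms,
take disjoint unions to tensor products, and satisfy:
\begin{enumerate}
\item[(i)] $v(\Sigma\times I)$ is the tensor inverse to the bilinear form;
\item[(ii)] $v(M')=\kappa v(M)$ for every gluing, where $\kappa$ contracts the
two copies of $V(\Sigma)$.
\end{enumerate}
\end{definition}

A gluing rule gives a TQFT. The bilinear form on the incoming boundary turns
$v(M)$ into a linear map, and (i) and (ii) say that identities and compositions
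are preserved.

An \emph{equivariant gluing rule} is defined in the same way for manifolds
equipped with a double cover, all diffeomorphisms and gluings being lifted to
the covers. We write $P$ for a cover of $\Sigma$ and $Q$ for a cover of $M$.
For any function $F$ of the isomorphism class of a cover of $M'$, with values
in a vector space in which $2$ is invertible,
\begin{equation}\label{eq:count}
\sum_{Q'}\frac{F(Q')}{|\Aut Q'|}
=\sum_P\frac1{|\Aut P|}\sum_{(Q,\phi)}\frac{F(Q_\phi)}{|\Aut(Q,\phi)|}.
\end{equation}
The sums run over isomorphism classes, $\phi$ identifies $Q$ with $P$ on both
copies of $\Sigma$, and $Q_\phi$ is the glued cover. Indeed, a pair $(Q,\phi)$
is the same as a cover $Q'$ together with an isomorphism $Q'|_\Sigma\cong P$,
and the number of such isomorphisms is $|\Aut P|$ or zero. The formula also
holds for covers identified with a fixed cover on $\partial M'$.

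\begin{lemma}\label{lm:orbifold}
Suppose the characteristic is not $2$. An equivariant gluing rule $(V,v)$ gives
a gluing rule with
$$\overline V(\Sigma)=\bigoplus_P V(\Sigma,P)^{\Aut P},$$
where the form on each summand is the original form divided by $|\Aut P|$.
\end{lemma}

\begin{proof}
For a cover $P$ of $\partial M$, let the $P$-component of $\overline v(M)$ be
$$\sum_{(Q,\phi)}\frac{\phi_*v(M,Q)}{|\Aut(Q,\phi)|},
\qquad \phi:Q|_{\partial M}\cong P.$$
Then (ii) follows from \eqref{eq:count}. For a cylinder, the pairs $(Q,\phi)$
with $P$ at both ends correspond to the elements of $\Aut P$ and have no
nontrivial automorphisms. Their sum is $|\Aut P|$ times the tensor inverse to
the original form on the invariant subspace, which is (i).
\end{proof}

A double cover determines a rank one local system $L$ with monodromy $\pm1$,
over any coefficient ring. Call a component \emph{untwisted} if the cover is
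trivial on it and \emph{twisted} otherwise, and let $\nu$ count untwisted
components. The \emph{defect} of a gluing is
$$\delta=\nu(M')-\nu(M)+\nu(\Sigma).$$
By \eqref{eq:MV}, with coefficients in any field of characteristic other than
$2$,
\begin{equation}\label{eq:defect}
\delta=\dim\coker\bigl(H^0(M;L)\to H^0(\Sigma;L)\bigr).
\end{equation}
If the cover of $M'$ is trivial this holds in characteristic $2$ as well. The
defect is nonnegative, and it adds when gluings are performed in succession.

\section{Nilpotent TQFT's in Positive Characteristic}

Fix a nilpotent Frobenius algebra $(A,\mu)$ of dimension $n$, and assume
$d\geq3$. We begin with the algebraic factor. It will be needed again in
Section 5, so for the moment we allow characteristic zero and super vector
spaces, with the usual sign rule.

Let $U$ be a super vector space with an even, nondegenerate, supersymmetric
form. Make $B=A\oplus U$ an algebra by
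\begin{equation}\label{eq:B}
au=ua=f(a)u,\qquad uu'=(u,u')s,
\end{equation}
and extend $\mu$ and $f$ by zero on $U$. By \eqref{eq:socle}, $B$ is
associative, supercommutative and local. The pairing $\mu(yy')$ on $B$ is
nondegenerate, and $\mu(sy)=f(y)$ for all $y\in B$. The map $g$ which is $1$ on
$A$ and $-1$ on $U$ is an automorphism preserving $\mu$.

Suppose now that the characteristic is not $2$. In characteristic $p$ take $U$
to be even of dimension $(p-1)n$, and in characteristic zero take $U$ of
dimension $n|2n$. In both cases the supertraces on $B$ are $\str(1)=0$ and
$\str(g)=2n$. If $f(y)=0$ then the operator $yg^j$ is nilpotent. Hence
\begin{equation}\label{eq:traces}
\str(y)=0,\qquad \str(yg)=2nf(y)\qquad (y\in B).
\end{equation}

For connected untwisted $(\Sigma,P)$, let $X(\Sigma,P)$ be a copy of $B$ with
its pairing. More precisely, each section of $P$ identifies $X(\Sigma,P)$ with
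$B$, and the two identifications differ by $g$. For connected twisted
$(\Sigma,P)$, let $X(\Sigma,P)$ have an orthonormal basis $e_1,\dots,e_{2n}$,
preserved by all isomorphisms.

A \emph{labelled} $d$-manifold carries an element of $A$ on each component.
Labels multiply when components are glued together, and an unlabelled component
is regarded as having label $1$. For connected $M$ with label $a$ and $k$
boundary components, define $x(M,Q)\in X(\partial M,Q)$ as follows.
\begin{itemize}
\item If $M$ is untwisted, choose a section of $Q$. Then $x(M,Q)$ is the
element of $B^{\otimes k}$ whose pairing with $y_1\otimes\dots\otimes y_k$ is
$\mu(ay_1\cdots y_k)$. The choice of section does not matter.
\item If $M$ is twisted, then
$x(M,Q)=f(a)\sum_{j=1}^{2n}\xi_{j1}\otimes\dots\otimes\xi_{jk}$, where
$\xi_{ji}=e_j$ if the $i$th boundary component is twisted and $\xi_{ji}=s$ if
it is untwisted.
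\end{itemize}
Extend $X$ and $x$ to disconnected manifolds by tensor product. Cylinders
satisfy (i). Condition (ii) holds only in part.

\begin{lemma}\label{lm:x}
For a gluing of labelled manifolds, $\kappa x(M,Q)$ equals $x(M',Q')$ if
$\delta=0$, and equals zero if $\delta>0$.
\end{lemma}

\begin{proof}
Since defects are nonnegative and additive, we may assume $\Sigma$ is
connected. If $\Sigma$ is twisted, so are the components of $M$ which meet it,
and $\delta=0$. Contracting with $(e_j,e_l)=\delta_{jl}$ gives $x(M',Q')$,
whether these components are distinct or not. If $\Sigma$ is untwisted there
are five cases, according to where its two copies lie.
\begin{enumerate}
\item[(a)] They lie on distinct untwisted components. Then $\delta=0$. Choose
sections which match under the gluing. The claim is the identity
$\sum_i\mu(yy_i)\mu(y^iy')=\mu(yy')$, where $\sum y_i\otimes y^i$ is the tensor
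inverse to the pairing.
\item[(b)] They lie on one untwisted component, which stays untwisted. Then
$\delta=1$, and the contraction pairs with $y_3\otimes\dots\otimes y_k$ to give
$\str(ay_3\cdots y_k)=0$.
\item[(c)] They lie on one untwisted component, which becomes twisted. Then
$\delta=0$, and the same pairing is
$\str(ay_3\cdots y_kg)=2nf(a)f(y_3)\cdots f(y_k)$. So the contraction is
$2nf(a)s^{\otimes(k-2)}$, which is $x(M',Q')$.
\item[(d)] One lies on an untwisted and one on a twisted component. Then
$\delta=0$. The twisted side supplies a factor $s$. Since
$\mu(asy_2\cdots y_k)=f(a)f(y_2)\cdots f(y_k)$, the untwisted side becomes
$f(a)s^{\otimes(k-1)}$, and again we obtain $x(M',Q')$.
\item[(e)] Both lie on twisted components, distinct or not. Then $\delta=1$,
and the contraction contains the factor $\mu(s^2)=0$.\qedhere
\end{enumerate}
\end{proof}

\begin{proposition}\label{pr:odd}
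Suppose $\FF$ has characteristic $p$. If $p$ is odd, or if $p$ divides $n$,
there is a $d$-dimensional TQFT based on $(A,\mu)$.
\end{proposition}

\begin{proof}
First let $p$ be odd, and take $L$ with coefficients in $\FF_p$. Let
$W(\Sigma,P)$ be the space with an orthonormal basis $[c]$ indexed by the
finite set $H^1(\Sigma;L)$, and put
$$w(M,Q)=\sum_{c\in H^1(M;L)}[\,c|_{\partial M}\,].$$
This satisfies (i). By \eqref{eq:MV} and \eqref{eq:defect}, the group
$H^1(M';L)$ maps onto the group of classes on $M$ whose two restrictions to
$\Sigma$ agree, with kernel of order $p^\delta$. Therefore
$$w(M',Q')=p^\delta\,\kappa w(M,Q).$$

It follows that $V=X\otimes W$ and $v=x\otimes w$ form an equivariant gluing
rule. For if $\delta=0$, both factors satisfy (ii). If $\delta>0$, then
$w(M',Q')=0$ and $\kappa x(M,Q)=0$, so both sides of (ii) vanish.

Apply Lemma~\ref{lm:orbifold}. Since $S$ is simply connected,
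$\overline V(S)=B^g=A$. The sphere $S^d$ with $k\geq1$ balls removed is simply
connected too, and carries $2^{k-1}$ pairs $(Q,\phi)$, none with a nontrivial
automorphism. Its vector therefore pairs with $a_1\otimes\dots\otimes a_k$ to
give
$$2^{k-1}2^{-k}\mu(a_1\cdots a_k)=\tfrac12\mu(a_1\cdots a_k).$$
So the theory is based on $(A,\frac12\mu)$. Starting from $2\mu$ in place of
$\mu$ gives the theory we want.

Now let $p$ be any prime dividing $n$. Use only trivial covers, and take $B=A$.
Only cases (a) and (b) of Lemma~\ref{lm:x} arise, and (b) holds because
$\tr(a)=nf(a)=0$. So $x\otimes w$ is itself a gluing rule, based on $(A,\mu)$.
\end{proof}

In the last construction (ii) holds for labelled manifolds as well, and a
closed connected $M$ with label $a$ receives the value
\begin{equation}\label{eq:value}
\mu(a)\,|H^1(M;\FF_p)|.
\end{equation}

There remains the case in which $p=2$ and $n$ is odd. Here we cannot sum over
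double covers, and we recover the theory from its values on closed manifolds
instead.

\begin{definition}
Let $J$ be a diffeomorphism invariant of closed connected labelled
$d$-manifolds which is linear in the label, extended multiplicatively to
disjoint unions. Let $r_J(\Sigma)$ be the rank of the matrix
$J(M_0\cup_\Sigma M_1)$, where $M_0:\emptyset\to\Sigma$ and
$M_1:\Sigma\to\emptyset$ run over labelled cobordisms. We say $J$ has
\emph{exponential rank} if there are constants $c(\Sigma)$, for connected
$\Sigma$, such that
$$r_J(\Sigma_1\sqcup\dots\sqcup\Sigma_k)\leq c(\Sigma_1)\cdots c(\Sigma_k)$$
for all connected $\Sigma_1,\dots,\Sigma_k$.
\end{definition}

We need the following theorem. Let $\cC$ be a semisimple, $\FF$-linear, rigid
symmetric monoidal category with $\End(\mathbf 1)=\FF$, in which the length of
$Y^{\otimes m}$ grows at most exponentially in $m$ for each object $Y$. Then
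there is an $\FF$-linear symmetric monoidal functor from $\cC$ to
finite-dimensional super vector spaces if the characteristic is zero
(Deligne \cite{Del02}; see also \cite[\S1]{CEO23}), and to finite-dimensional
vector spaces if the characteristic is $2$ (Coulembier, Etingof and Ostrik
\cite[Theorem 1.1]{CEO23}; semisimple categories are Frobenius exact, and
$\mathrm{Ver}_2$ is the category of vector spaces).

The next proposition combines this with the universal construction of
\cite{BHMV95}. The method has been used for surfaces in \cite{KOK22} and for
graph parameters in \cite{Whi26}. The step concerning nilpotent endomorphisms
is a known argument; compare \cite{EP24}.

\begin{proposition}\label{pr:reconstruct}
Let $\FF$ have characteristic $0$ or $2$. Suppose each closed connected
$d$-manifold is assigned a diffeomorphism invariant $[M]\in A$, with
$$[S^d]=1,\qquad [M\#N]=[M][N],\qquad [S^1\times S^{d-1}]=h,$$
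and suppose $J(M,a)=\mu(a[M])$ has exponential rank. Then there is a theory
based on $(A,\mu)$ with $\cZ(M)=\mu([M])$. It is a TQFT in characteristic $2$
and a super TQFT in characteristic zero.
\end{proposition}

\begin{proof}
Consider the category whose morphisms are linear combinations of labelled
cobordisms. Define the trace of an endomorphism by gluing its two ends together
and applying $J$. Divide by the tensor ideal of morphisms $\alpha$ such that
$\tr(\beta\alpha)=0$ for all $\beta$, and then adjoin finite direct sums and
images of idempotents. The result is a rigid symmetric monoidal category $\cC$
with $\End(\mathbf1)=\FF$ and with nondegenerate trace pairings. We have
$\dim\Hom(\Sigma,\Gamma)=r_J(\Sigma^*\sqcup\Gamma)$. Each object $Y$ is a
summand of a finite sum of manifolds, so $\dim\End(Y^{\otimes m})$ grows at
most exponentially in $m$.

We claim that a nilpotent $\alpha\in\End(Y)$ has trace zero. If not, replace
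$\alpha$ by its highest power with nonzero trace, so that $\tr\alpha\neq0$ and
$\tr\alpha^j=0$ for $j\geq2$. For a permutation $\pi$ of $m$ letters,
$\tr(\pi\circ\alpha^{\otimes m})$ is the product of the numbers $\tr\alpha^j$
over the lengths $j$ of the cycles of $\pi$. It is thus nonzero exactly when
$\pi=1$. This makes the $m!$ permutations linearly independent in
$\End(Y^{\otimes m})$, which is impossible for large $m$.

The radical of $\End(Y)$ therefore lies in the kernel of the trace pairing, and
is zero. So every indecomposable object has endomorphism algebra $\FF$, and
there are no nonzero maps between nonisomorphic indecomposables. That is, $\cC$
is semisimple. The length of an object is at most the dimension of its
endomorphism algebra, so the theorem quoted above applies. Let $\cZ$ be the
composite of the functor it provides with $\cob(d)\to\cC$.

It remains to identify $\cZ(S)$. Let $D_a:\emptyset\to S$ and
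$D_a':S\to\emptyset$ be the ball with label $a$, so that $D_b'D_a=\mu(ab)$.
We claim that in $\cC$
\begin{equation}\label{eq:neck}
\mathbf 1_S=\sum_i D_{a_i}D'_{a^i}.
\end{equation}
To see this, compose both sides with a labelled cobordism from $S$ to $S$ and
take the trace. Closed components contribute the same factor to each side and
may be ignored. If capping off the two spheres gives two components $(M,a)$ and
$(N,b)$, the two traces are
$$\mu(ab[M\#N])\qquad\text{and}\qquad\sum_i\mu(aa_i[M])\mu(ba^i[N]).$$
If it gives one component $(M,a)$, they are
$$\mu\bigl(a[M\#(S^1\times S^{d-1})]\bigr)\qquad\text{and}\qquad\mu(ah[M]).$$
In each case they agree, which proves \eqref{eq:neck}. Hence
$a\mapsto\cZ(D_a)$ is a linear isomorphism from $A$ to $\cZ(S)$. The product
cobordism takes $D_a\otimes D_b$ to $D_{ab}$ and the counit takes $D_a$ to
$\mu(a)$, so it is an isomorphism of Frobenius algebras.
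\end{proof}

\begin{theorem}\label{th:nilpotent}
Let $\FF$ have positive characteristic. For every $d\geq2$ and every nilpotent
Frobenius algebra $(A,\mu)$ there is a $d$-dimensional TQFT based on $(A,\mu)$.
\end{theorem}

\begin{proof}
The case $d=2$ is known, so by Proposition~\ref{pr:odd} we may assume that
$d\geq3$, $p=2$ and $n$ is odd. Then $h=s$. Write $b=\dim H^1(M;\FF_2)$ and put
$[M]=s^b$, with $s^0=1$. The three identities of
Proposition~\ref{pr:reconstruct} hold, and we must show that
$J(M,a)=\mu(as^b)$ has exponential rank.

The value of $J$ is $\mu(a)$, $f(a)$ or $0$ according as $b=0$, $b=1$ or
$b\geq2$. The number $\zeta(M)=2^{b-1}+2\cdot4^{b-1}$ is an integer, and in
these three cases it is $1$, $3$ and even. So on connected manifolds
$J=J_1+J_2$, where
$$J_1(M,a)=(\mu+f)(a)\,2^b,\qquad J_2(M,a)=f(a)\,\zeta(M).$$

The functional $\mu+f$ sends $a$ to $\mu((1+s)a)$, so it is again a Frobenius
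form on $A$. Apply \eqref{eq:B} to $(A,\mu+f)$ with $U$ an even line. This
gives a Frobenius algebra of even dimension containing $A$. By
\eqref{eq:value}, $J_1$ is the value of the associated gluing rule on closed
labelled manifolds. Its matrix factors through $V(\Sigma)$, so $J_1$ has
exponential rank.

The gauge theory of a finite group $G$ is a TQFT over $\QQ$ whose value on a
closed connected $M$ is $|\Hom(\pi_1M,G)|/|G|$ \cite{FQ93}. So $\zeta$ is the
invariant of the direct sum of the theory of $\ZZ/2$ and two copies of the
theory of $(\ZZ/2)^2$. Its matrices have integer entries, and their ranks over
$\QQ$ are bounded by the dimensions of the spaces of that theory. Reduction
modulo $2$ does not increase rank, and the factors $f(a)$ only rescale rows and
columns. So $J_2$ has exponential rank.

Finally, the value of $J$ on a disconnected manifold is a sum over all ways of
assigning $J_1$ or $J_2$ to each component. Such an assignment for
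$M_0\cup_\Sigma M_1$ is a pair of assignments for $M_0$ and $M_1$ which agree
on $\Sigma$. Hence
$$r_J(\Sigma)\leq\sum_{\Sigma=\Sigma'\sqcup\Sigma''}
r_{J_1}(\Sigma')\,r_{J_2}(\Sigma''),$$
and the sums of the constants for $J_1$ and $J_2$ serve as constants for $J$.
\end{proof}

\section{Simple TQFT's and the Realization Theorem}

When $d$ is even, the invariant $\lambda^{-\chi(M)/2}$ gives a theory based on
$\bS_\lambda$ over any $\FF$. When $d$ is odd the Euler number is of no use,
and we would like to replace it by its truncation $b_0-b_1$. This is not
additive under gluing. In characteristic $p$, however, there is a theory which
vanishes whenever additivity fails.

\begin{proposition}\label{pr:simple}
If $\FF$ has characteristic $p>0$ and $d\geq4$, there is a $d$-dimensional TQFT
based on $\bS_\lambda$ for every nonzero $\lambda\in\FF$.
\end{proposition}

\begin{proof}
Take homology and cohomology with coefficients in $\FF_p$, and write
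$e=\dim H^0-\dim H^1$. Let $V(\Sigma)$ be the tensor product of a space with
orthonormal basis $[c]$, for $c\in H^2(\Sigma)$, and a space with basis $[z]$,
for $z\in H_1(\Sigma)$, in which $([z],[z'])$ is $1$ if $z+z'=0$ and is $0$
otherwise. Put
$$\alpha(M)=\sum_{c\in H^2(M)}[\,c|_{\partial M}\,],\qquad
\gamma(M)=\sum_{z\in\ker(H_1(\partial M)\to H_1(M))}[z].$$
Both satisfy (i).

Given a gluing, let $\epsilon$ be the dimension of the cokernel of
$H^1(M)\to H^1(\Sigma)$ in \eqref{eq:MV}. It is also the dimension of the
kernel of the dual map $\iota:H_1(\Sigma)\to H_1(M)$. We claim that
\begin{equation}\label{eq:alphagamma}
\alpha(M')=p^\epsilon\kappa\alpha(M),\qquad
\kappa\gamma(M)=p^\epsilon\gamma(M').
\end{equation}
The first equation follows from \eqref{eq:MV}, just as for $w$ in
Proposition~\ref{pr:odd}. For the second, let $z\in H_1(\partial M')$. The
coefficient of $[z]$ in $\kappa\gamma(M)$ is the number of
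$y\in H_1(\Sigma)$ with $z+\iota(y)=0$ in $H_1(M)$. The sequence
$H_1(\Sigma)\to H_1(M)\to H_1(M')$ is exact, so this number is $p^\epsilon$ if
$z$ vanishes in $M'$, and is zero otherwise.

Now multiply the form on $V(\Sigma)$ by $\lambda^{e(\Sigma)}$, and set
$$v(M)=\lambda^{-e(M)}\alpha(M)\otimes\gamma(M).$$
Condition (i) still holds. If $\epsilon>0$, both sides of (ii) vanish by
\eqref{eq:alphagamma}. If $\epsilon=0$, the first six terms of \eqref{eq:MV}
form an exact sequence ending in a surjection, so $e(M')=e(M)-e(\Sigma)$, and
(ii) follows from \eqref{eq:alphagamma}. Thus we have a gluing rule. Since
$d\geq4$ the space $V(S)$ is one-dimensional, and $v(S^d)=\lambda^{-1}$.
\end{proof}

In three dimensions there is an obstruction. To find it we compare manifolds
which differ by powers of Dehn twists, as is done for quantum invariants in
\cite{Gil07}. We use the fact that in any finite-dimensional representation,
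over any field, of the mapping class group of a closed oriented surface of
genus at least three, all eigenvalues of a Dehn twist are roots of unity
\cite[Corollary 3.5]{But19}.

\begin{proposition}\label{pr:obstruction}
In any characteristic, if a three-dimensional TQFT is based on $\bS_\lambda$,
then $\lambda$ lies in the subring $R\subset\FF$ generated by the roots of
unity.
\end{proposition}

\begin{proof}
Consider a Dehn twist of the torus. Attaching two $1$-handles away from the
twisting curve gives a cobordism from the torus to the surface of genus three.
This cobordism intertwines our twist with a Dehn twist of that surface, and it
has a left inverse, obtained by attaching cancelling $2$-handles. So all
eigenvalues of the twist on $\cZ(T^2)$ are roots of unity.

Let $\Pi$ be a pair of pants with oriented boundary curves $m_1,m_2,m_3$, and
let $\ell$ be the fiber of $\Pi\times S^1$. Form $M(k_1,k_2,k_3)$ by attaching
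three solid tori to $\Pi\times S^1$, with meridians $\ell+k_jm_j$. Changing
$k_j$ by one inserts a Dehn twist along $m_j$. If $T_j$ is the operator of that
twist, there are therefore a vector $v$ and a functional $\psi$ with
$$\cZ(M(k_1,k_2,k_3))
=\psi\bigl((T_1^{k_1}\otimes T_2^{k_2}\otimes T_3^{k_3})v\bigr).$$
Choose $r\geq1$ so that each $T_j^r$ is unipotent, and put
$u(k)=\cZ(M(2rk,2rk,-rk))$. Then $u(k)=\psi(N^kv)$ for a unipotent operator
$N$. Choosing $m\geq1$ with $(1-N)^m=0$, we obtain
\begin{equation}\label{eq:difference}
\sum_{k=0}^m(-1)^k\binom mk u(k)=0.
\end{equation}

Let $k\geq1$. The integral cohomology class on $\Pi\times S^1$ which takes the
values $2k,-1,-1,2$ on $\ell,m_1,m_2,m_3$ vanishes on the three meridians of
$M(2k,2k,-k)$, so it extends to that manifold. The circle action also extends.
Represent the class by an invariant closed $1$-form. Its value on the generator
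of the action is a nonzero constant, so it defines a fibration over the circle.
The monodromy is given by the action of an element of order $2k$. The value of
$\cZ$ on a mapping torus is the trace of the monodromy, and it follows that
$u(k)\in R$ for all $k\geq1$. By \eqref{eq:difference}, $u(0)\in R$.

But $M(0,0,0)=\partial(\Pi\times D^2)$ is the connected sum of two copies of
$S^1\times S^2$. So $u(0)=\mu(h^2)=\lambda$.
\end{proof}

In characteristic $p$ the ring $R$ is the algebraic closure
$\overline{\FF}_p$ of the prime field, and there is no further obstruction.

\begin{proposition}\label{pr:three}
If $\FF$ has characteristic $p>0$, there is a three-dimensional TQFT based on
$\bS_\lambda$ for every nonzero $\lambda\in\overline{\FF}_p$.
\end{proposition}

\begin{proof}
Suppose a spherical fusion category over $\FF$ has nonzero dimension
$D=\sum\dim(Y)^2$, the sum being over its simple objects. The state sum of
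Turaev--Viro and Barrett--Westbury \cite{TV92,BW96} then gives a TQFT with
$\cZ(S^2)=\FF$ and $\cZ(S^3)=D^{-1}$. A treatment valid in all characteristics
is in \cite[Chapter 13]{TVi17}. The category of $\ZZ/m$-graded vector spaces
has $D=m$, which takes care of $\lambda\in\FF_p$. The parameters multiply under
tensor product of theories, so in general it is enough to realize some nonzero
$\FF_p$-multiple of $\lambda$.

Let $\lambda\notin\FF_p$, and choose $q\in\overline{\FF}_p$ with
$(q-q^{-1})^2=\lambda^{-1}$. Then $q^2\neq\pm1$, so $q^2$ has finite order
$r\geq3$, and $r$ is prime to $p$. Write $[j]=(q^j-q^{-j})/(q-q^{-1})$. Since
$[1],\dots,[r-1]$ are nonzero, the Jones--Wenzl idempotents in the
Temperley--Lieb category with loop value $[2]$ define objects
$Y_0,\dots,Y_{r-1}$. These have endomorphism algebra $\FF$, no nonzero maps
between them, and dimensions $\dim Y_j=[j+1]$. The recursion for the
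idempotents gives $Y_1\otimes Y_j\cong Y_{j-1}\oplus Y_{j+1}$ for
$1\leq j\leq r-2$. As $[r]=0$, the quotient by negligible morphisms is a
spherical fusion category with simple objects $Y_0,\dots,Y_{r-2}$.

The subcategory spanned by the $Y_j$ with $j$ even has dimension
$$\sum_{\substack{1\leq j<r\\ j\text{ odd}}}[j]^2
=\lambda\sum_{\substack{1\leq j<r\\ j\text{ odd}}}(q^{2j}+q^{-2j}-2)
=-r\lambda.$$
Indeed, if $r$ is odd there are $(r-1)/2$ terms and the powers of $q$ add up to
$-1$, while if $r$ is even there are $r/2$ terms and the powers add up to zero.
\end{proof}

\begin{theorem}\label{th:main}
Let $\FF$ be algebraically closed of characteristic $p>0$, and let $A$ be a
commutative Frobenius algebra over $\FF$. If $d=2$ or $d\geq4$, there is a
$d$-dimensional TQFT based on $A$. If $d=3$, there is one if and only if
$\lambda$ is algebraic over $\FF_p$ for every direct summand $\bS_\lambda$ of
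$A$.
\end{theorem}

\begin{proof}
By the decomposition theorem, $A$ occurs if and only if each of its
indecomposable summands does. Every summand occurs when $d=2$. Nilpotent
summands always occur, by Theorem~\ref{th:nilpotent}. Simple summands are
covered by Proposition~\ref{pr:simple} when $d\geq4$, and by
Propositions~\ref{pr:obstruction} and~\ref{pr:three} when $d=3$.
\end{proof}

\begin{corollary}
Over $\overline{\FF}_p$, every commutative Frobenius algebra is the algebra of
the sphere in a TQFT of any given dimension $d\geq2$.
\end{corollary}

\section{Super TQFT's in Characteristic Zero}

In Proposition~\ref{pr:odd} a gluing of positive defect gave zero because the
order of a nontrivial $p$-group vanishes in $\FF$. In characteristic zero we
use integral homology instead, and agree that an infinite group has order
$|G|=0$. For $d\geq3$ and a closed $d$-manifold $M$ with a double cover, take
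$L$ with integer coefficients and put
$$\theta(M,Q)=\prod_{i=1}^{d-2}|H_i(M;L)|^2.$$
Orders of homology groups are essentially determinants, and determinants are
pairings in an exterior algebra. This observation underlies the theory of
Frohman and Nicas \cite{FN91}, and it gives the rank estimate we need.

Fix $(\Sigma,P)$. Let $b_i$ be the rank of $H_i(\Sigma;L)$, and for any
manifold let $\tau_i$ denote the order of the torsion subgroup of its $i$th
homology with coefficients in $L$. The number
$$\rho(\Sigma,P)=\prod_{i\geq0}4^{b_i}\tau_i(\Sigma)^4$$
is multiplicative under disjoint union. We consider matrices whose rows and
columns are indexed by manifolds $(M_0,Q_0)$ and $(M_1,Q_1)$ bounding
$(\Sigma,P)$ on the two sides, and we write $(M,Q)$ for the union.

\begin{lemma}\label{lm:theta}
There is a matrix $\Theta$ of rank at most $\rho(\Sigma,P)$ whose entry equals
$\theta(M,Q)$ whenever the gluing has defect zero. If the defect is positive,
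then $\theta(M,Q)=0$.
\end{lemma}

\begin{proof}
All homology has coefficients in $L$. Let
$\varphi_i:H_i(\Sigma)\to H_i(M_0)\oplus H_i(M_1)$ be the Mayer--Vietoris map,
so that there are exact sequences
\begin{equation}\label{eq:short}
0\to\coker\varphi_i\to H_i(M)\to\ker\varphi_{i-1}\to0.
\end{equation}
Choose bases for the homology of each manifold modulo torsion. Let $\Delta_i$
be the determinant of $\varphi_i$ in these bases, or zero if its matrix is not
square. Let $k_i$ be the number of torsion elements in $\ker\varphi_i$. Define
$$\Theta=\prod_{i=1}^{d-2}
\left(\Delta_i\,k_i\,k_{i-1}\,
\frac{\tau_i(M_0)\tau_i(M_1)}{\tau_i(\Sigma)}\right)^2.$$

Laplace expansion writes $\Delta_i$ as a sum, over the subsets of the basis for
$\Sigma$, of a signed minor depending only on $M_0$ times a minor depending
only on $M_1$. Here a minor which is not square counts as zero. So the matrix
with entries $\Delta_i$ has rank at most $2^{b_i}$. The number $k_i$ counts the
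torsion classes on $\Sigma$ which vanish in $M_0$ and also in $M_1$, so its
matrix has rank at most $\tau_i(\Sigma)$. The remaining factors have rank one.
Rank is submultiplicative under entrywise products, and the bound on the rank
of $\Theta$ follows.

By the dual of \eqref{eq:defect} over $\QQ$, the defect is the rank of
$\ker\varphi_0$. If it is positive, $H_1(M)$ is infinite and $\theta=0$.
Suppose it is zero. If $\Delta_1,\dots,\Delta_{d-2}$ are all nonzero, then
$|\ker\varphi_i|=k_i$ for $0\leq i\leq d-2$. The snake lemma, applied to the
torsion subgroups and free quotients, gives
$$|\coker\varphi_i|=|\Delta_i|\,k_i\,
\frac{\tau_i(M_0)\tau_i(M_1)}{\tau_i(\Sigma)}\qquad(1\leq i\leq d-2).$$
So $\theta=\Theta$ by \eqref{eq:short}. If instead some $\Delta_i$ in this
range is zero, then $\varphi_i$ has infinite cokernel or kernel, and $H_i(M)$
or $H_{i+1}(M)$ is infinite. By Poincar\'e duality $H_{d-1}(M)$ has the same
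rank as $H_1(M)$. So one of $H_1(M),\dots,H_{d-2}(M)$ is infinite, and
$\theta=0=\Theta$.
\end{proof}

\begin{theorem}\label{th:super}
Let $\FF$ have characteristic zero. For every $d\geq2$ and every nilpotent
Frobenius algebra $(A,\mu)$ there is a $d$-dimensional super TQFT based on
$(A,\mu)$.
\end{theorem}

\begin{proof}
We may assume $d\geq3$. As before it is enough to realize $(A,\frac12\mu)$,
whose handle element is $2ns$. For closed labelled $M$ put
$$J(M)=\sum_Q\frac{x(M,Q)\,\theta(M,Q)}{|\Aut Q|}.$$
This is multiplicative under disjoint union. If $M=M_0\cup_\Sigma M_1$, then
Lemmas~\ref{lm:x} and~\ref{lm:theta} give
$$x(M,Q)\,\theta(M,Q)=\bigl(x(M_0,Q_0),x(M_1,Q_1)\bigr)\,\Theta,$$
both sides being zero when the defect is positive. By \eqref{eq:count}, the
matrix of $J$ is a sum over $P$ of matrices obtained from this one by taking
linear combinations of rows and of columns. Therefore
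$$r_J(\Sigma)\leq\sum_P\rho(\Sigma,P)\dim X(\Sigma,P),$$
where $\dim$ is the total dimension. The right side is multiplicative under
disjoint union, so $J$ has exponential rank.

For connected $M$, let $\theta_0(M)$ be the value of $\theta$ on the trivial
cover and $\theta_1(M)$ the sum of its values on the nontrivial covers. By the
definition of $x$,
$$J(M,a)=\tfrac12\mu(a[M]),\qquad\text{where}\quad
[M]=\theta_0(M)+2n\,\theta_1(M)\,s.$$
Clearly $[S^d]=1$. On $S^1\times S^{d-1}$ the trivial cover has infinite
$H_1$, and the one nontrivial cover has $H_i=0$ for $1\leq i\leq d-2$. So
$[S^1\times S^{d-1}]=2ns$.

A cover of $M\#N$ is determined up to isomorphism by a cover of each summand,
and in degrees at most $d-2$ the homology of $M\#N$ with coefficients in $L$ is
that of $M\vee N$. If at least one of the two covers is trivial, this is the
direct sum of the homologies of $M$ and $N$ in positive degrees. If neither is
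trivial, $H_1(M\vee N;L)$ maps onto the kernel of $\ZZ\to\ZZ/2\oplus\ZZ/2$, and
is infinite. Hence
\begin{align*}
\theta_0(M\#N)&=\theta_0(M)\theta_0(N),\\
\theta_1(M\#N)&=\theta_1(M)\theta_0(N)+\theta_0(M)\theta_1(N).
\end{align*}
Since $s^2=0$, this says that $[M\#N]=[M][N]$. Now apply
Proposition~\ref{pr:reconstruct}.
\end{proof}

Taking direct sums with the theories $\lambda^{-\chi/2}$, we obtain the
following.

\begin{corollary}
In every even dimension, every commutative Frobenius algebra over $\CC$ is the
algebra of the sphere in some super TQFT.
\end{corollary}

\section{Remarks}

\begin{itemize}
\item The value of any of our nilpotent theories on a closed manifold depends
on $(A,\mu)$ only through $\mu(1)$ and $\dim A$. So in positive characteristic
there are inequivalent indecomposable TQFT's, in every dimension $d\geq2$,
which agree on all closed manifolds. For $d=2$ this was observed in
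\cite{Saw95}.

\item The theory of Proposition~\ref{pr:simple} takes the value
$\lambda^{b_1-1}$ on a closed connected manifold with $H^2(M;\FF_p)=0$, where
$b_1=\dim H^1(M;\FF_p)$, and takes the value zero on all others. For $d=4$ it
vanishes on $S^2\times S^2$. Reutter \cite{Reu23} shows that this cannot happen
if $\cZ(S^3)=\FF$ and the fusion algebra $\cZ(S^2\times S^1)$ is semisimple. So
in characteristic $p$ a simple theory can have a nonsemisimple fusion algebra.

\item Apart from the case $p=2$ with $\dim A$ odd, all the indecomposable
theories used in Theorem~\ref{th:main} are given by explicit formulas. In that
case, and in Theorem~\ref{th:super}, the values on closed manifolds are
explicit but the vector spaces come from an existence theorem. A direct
description of these spaces would be of interest.

\item Our results in characteristic zero are less complete than those in
characteristic $p$. Theorem~\ref{th:super} makes no claim that the spaces
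$\cZ(\Sigma)$ can be chosen purely even. Nor have we determined which
$\bS_\lambda$ occur there in odd dimensions, beyond the necessary condition of
Proposition~\ref{pr:obstruction} when $d=3$.
\end{itemize}

\end{document}
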